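\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Fp{\mathbb F_p}
\def\V{\mathbb V}
\def\Gm{\mathbb G_m}
\def\uZ{\underline{\mathbb Z}}
\def\LL{\mathcal L^n}
\def\EE{\mathcal E}
\def\FF{\mathcal F}
\def\NN{\mathcal N}
\def\hG{\widehat G}
\def\tG{\widetilde G}
\def\CCb{\overline{CC}_n}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Invariant polymultiplicative maps on iterated Laurent series over an arbitrary ring and the higher-dimensional Contou-Carr\`ere symbol}
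\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider functorial polymultiplicative maps in $r$ variables from the group of invertible $n$-times iterated Laurent series to the multiplicative group, defined over a commutative ring $R$ and invariant under continuous automorphisms. For $r=n+1$ we prove, with no assumption on $R$, that every such map is an integer power of the Contou-Carr\`ere symbol times a function of the valuations. This was known for torsion-free $R$. For arbitrary $r$ we prove that all such maps are given by an explicit formula in Contou-Carr\`ere symbols and valuations if and only if $r\leq 2n+1$ or the additive group of $R$ has no nonzero divisible subgroup.
\end{abstract}

\section{Introduction}

The Contou-Carr\`ere symbol \cite{CC}, \cite{Del} is a bimultiplicative pairing on $A((t))^*$ which extends the tame symbol from fields to all commutative rings $A$. Its analogue for the ring $\LL(A)=A((t_1))\ldots((t_n))$ was constructed by D.~Osipov and X.~Zhu for $n=2$ in \cite{OZ}, and by S.~Gorchinskiy and D.~Osipov for all $n\geq1$ in \cite{GO15}. Put $G(A)=\LL(A)^*$. The $n$-dimensional symbol is a polymultiplicative morphism of functors $CC_n\colon G^{n+1}\to\Gm$. Over a $\Q$-algebra, if the series $\log f_0$ converges, then
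\begin{equation}\label{explicit}
CC_n(f_0,\ldots,f_n)=\exp\Res\Bigl(\log f_0\,\frac{df_1}{f_1}\wedge\ldots\wedge\frac{df_n}{f_n}\Bigr).
\end{equation}

By a \emph{symbol in $r$ arguments over a ring $R$} we mean a polymultiplicative morphism $\Phi\colon G^r\to\Gm$ of functors on $R$-algebras. We call it \emph{invariant} if
$$\Phi(\varphi f_1,\ldots,\varphi f_r)=\Phi(f_1,\ldots,f_r)$$
for every $R$-algebra $A$ and every continuous automorphism $\varphi$ of the $A$-algebra $\LL(A)$. The symbol $CC_n$ is invariant by \cite{GO16}.

Over a torsion-free ring, the powers of $CC_n$ were characterized in \cite{GO15} by the Steinberg relations. V.~Levashev \cite{Lev1} showed that over such a ring they are also characterized by invariance, up to a factor which depends only on the valuations $v(f_i)\in\uZ^n(A)$. His proof passes to $R\otimes\Q$ and takes logarithms. Later he obtained the additive analogue for $n=1$, that is, a description of invariant bilinear pairings, over any ring \cite{Lev2}. Our first result removes the restriction on $R$ from the main theorem of \cite{Lev1}. Let $U$ be the group of upper unitriangular integer $n\times n$ matrices.

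\begin{theorem}\label{thm1}
Let $R$ be any ring and $\Phi$ an invariant symbol in $n+1$ arguments over $R$. Then there are a unique $m\in\uZ(R)$ and a unique $U$-invariant polylinear map $\omega\colon(\Z^n)^{n+1}\to R^*$ such that
$$\Phi(f_0,\ldots,f_n)=\omega(v(f_0),\ldots,v(f_n))\,CC_n(f_0,\ldots,f_n)^m.$$
\end{theorem}

It is natural to ask whether $CC_n$ and $v$ account for the invariant symbols in any number of arguments. To state the answer, let $\pi\colon G\to\Gm$ be the projection to constants (see \S\ref{series}), and put
$$f^\circ=f/\pi(f),\qquad \CCb(f_0,\ldots,f_n)=\frac{CC_n(f_0,\ldots,f_n)}{CC_n(t^{v(f_0)},\ldots,t^{v(f_n)})}.$$
The denominator is a sign, and $\CCb(f_0^\circ,\ldots,f_n^\circ)$ lies in $1+\Nil(A)$. Such an element can be raised to any power from the ring $\EE(R)\supset\uZ(R)$ of endomorphisms of the formal multiplicative group $1+\Nil$ over $R$. Recall that $\EE(R)$ equals $\Z$ for $R=\Z$, equals $\Z_p$ for a field of characteristic $p$, and equals $R$ for a $\Q$-algebra.

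For $l=(l_1,\ldots,l_r)\in(\Z^n)^r$ and $I=\{i_0<\ldots<i_n\}\subset\{1,\ldots,r\}$ put
$$D_{I,i_k}(l)=(-1)^k\det(l_{i_0},\ldots,\widehat{l_{i_k}},\ldots,l_{i_n}).$$
Choose a $U$-invariant polylinear map $\omega\colon(\Z^n)^r\to R^*$. For each $I$ with $|I|=n+1$ choose a $U$-invariant polylinear function $m_I(l)\in\EE(R)$ of the vectors $l_i$, $i\notin I$. Assume that
\begin{equation}\label{integral}
\delta_i(l):=\sum_{I\ni i}D_{I,i}(l)\,m_I(l)\in\uZ(R)\quad\text{for all $i$ and $l$.}
\end{equation}
These data define the \emph{standard symbol}
\begin{equation}\label{standard}
\Phi(f_1,\ldots,f_r)=\omega(l)\prod_{i}\pi(f_i)^{\delta_i(l)}\prod_{I}\CCb(f_{i_0}^\circ,\ldots,f_{i_n}^\circ)^{m_I(l)},\qquad l_i=v(f_i).
\end{equation}
If all $m_I$ take values in $\uZ(R)$, this formula becomes
\begin{equation}\label{simple}
\Phi(f_1,\ldots,f_r)=\omega(l)\prod_{I}\CCb(f_{i_0},\ldots,f_{i_n})^{m_I(l)}.
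\end{equation}
The main result of the paper is the following theorem, which contains Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
Let $R$ be any ring and $n,r\geq1$. Every standard symbol is invariant and determines its data $\omega,m_I$. The following conditions are equivalent:
\begin{enumerate}
\item Every invariant symbol in $r$ arguments over $R$ is standard.
\item Either $r\leq 2n+1$, or the additive group of $R$ has no nonzero divisible subgroup, that is, $\Hom_\Z(\Q,R)=0$.
\end{enumerate}
\end{theorem}

Thus the invariant symbols are classified for all $r$ over every ring of positive characteristic, every finitely generated ring, and every Noetherian domain not containing $\Q$. Over $\Z$ they are exactly the maps \eqref{simple} with $\omega=\pm1$ and integer exponents. When condition 2 fails we construct non-standard symbols, but we do not classify them.

A small part of the automorphism group is enough for these results. For $1\leq a\leq n$ and $l\in\Z^n$, let $\varphi_{a,l,x}$ be the substitution $t_a\mapsto t_a(1+xt^l)$ which fixes the other variables. The group $U$ acts by $t^l\mapsto t^{ul}$.

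\begin{theorem}\label{thm3}
Fix $s\geq1$. Suppose that a symbol over $R$ is invariant under $U$ and under all $\varphi_{a,l,x}$ with $l_n\geq s$, where either
\begin{enumerate}
\item[(a)] $x$ runs over the nilpotent elements of $R$-algebras, or
\item[(b)] $R$ is torsion-free and $x$ runs over $\Z$.
\end{enumerate}
Then the symbol is invariant. In case (b) it suffices to impose the conditions for $R\otimes\Q$-algebras.
\end{theorem}

In \cite{Lev1} the corresponding assumption is invariance under the automorphisms defined over $\Q$. By case (b), those defined over $\Z$ suffice.

The main technical step is a classification of invariant polylinear maps in characteristic $p$. The coinvariants of a Frobenius kernel of the automorphism group form a coherent sheaf on a power of the torus, and we localize this sheaf to the diagonal. There we adapt the homothety argument from the theory of natural operators (see, e.g., \cite{NS}). Two further ideas are due to Gorchinskiy and Osipov: a function on $G$ is determined by its power series expansions \cite{GO15}, and some arguments of a symbol can be used as coordinates \cite[\S4]{GO16}.

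In \S\ref{defs} we fix notation and recall known facts. In \S\ref{charp} we treat polylinear maps in characteristic $p$, and in \S\ref{forms} polyadditive forms over any ring. In \S\ref{functorial} we apply these results to series of valuation zero. Theorems \ref{thm1} and \ref{thm2} are proved in \S\ref{proofs}, and Theorem \ref{thm3} in \S\ref{weak}.

\section{Main definitions}\label{defs}

\subsection{Iterated Laurent series}\label{series}

All rings are commutative and unital. We write $\uZ(A)$ for the ring of locally constant integer functions on $\Spec A$. We order $\Z^n$ lexicographically, comparing the last coordinates first. By \cite[Proposition 4.3]{GO15},
$$G=\uZ^n\times\Gm\times\V_+\times\V_-.$$
Here $\uZ^n$ consists of the monomials $t^l$, the group $\V_+$ of the series $1+\sum_{l>0}c_lt^l$, and $\V_-$ of the series $1+g$ with $g=\sum_{l<0}c_lt^l$ nilpotent. The first two projections are $v$ and $\pi$, and we put $G^0=\ker v$. Decomposing $A$ into a finite product, we always assume that the valuations under consideration are constant. Over $\Q$-algebras the series $\log$ defines a functorial homomorphism on $\V_+\V_-$ \cite[Proposition 4.9]{GO15}.

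\subsection{Continuous automorphisms and residues}

We use the following results of \cite[Proposition 3.10, Theorems 4.7 and 6.8, Corollary 5.4]{GOcont}. Continuous automorphisms $\varphi$ of the $A$-algebra $\LL(A)$ correspond bijectively and functorially to tuples $(\varphi(t_a))\in G(A)^n$ for which the matrix $M(\varphi)$ with columns $v(\varphi(t_a))$ is upper unitriangular. One has $v(\varphi f)=M(\varphi)v(f)$. The residue $\Res(g\,dt_1\wedge\ldots\wedge dt_n)$, which is the coefficient of $\tau^{-1}$ in $g$, is invariant. Here and below
$$\tau=t_1\cdots t_n.$$
In particular, the functor $\Aut^0=\ker M$ is identified with $(G^0)^n$ by $\varphi\mapsto(\varphi(t_a)/t_a)$. A symbol is invariant if and only if it is invariant under $\Aut^0$ and $U$.

\subsection{Higher-dimensional Contou-Carr\`ere symbol}

By \cite[\S8]{GO15}, the symbol $CC_n$ is defined over $\Z$, is antisymmetric, takes the values $\pm1$ on monomials, and satisfies \eqref{explicit} over $\Q$-algebras for $f_0\in\V_+\V_-$. For $c\in A^*$ one has $CC_n(c,f_1,\ldots,f_n)=c^{\det(v(f_1),\ldots,v(f_n))}$. By \cite[Corollary 3.2]{GO16}, $CC_n$ is invariant, and hence so is $\CCb$. It follows that
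\begin{equation}\label{split}
\CCb(f_0,\ldots,f_n)=\CCb(f_0^\circ,\ldots,f_n^\circ)\prod_{i}\pi(f_i)^{D_i},\qquad D_i=(-1)^i\det(l_0,\ldots,\widehat{l_i},\ldots,l_n),
\end{equation}
where $l_i=v(f_i)$.

Let us check that $\CCb(f_0^\circ,\ldots,f_n^\circ)\in1+\Nil(A)$. We may assume that $A$ is a field, so that $\V_-(A)=1$. Then it suffices to show that $CC_n(f_0,\ldots,f_n)=1$ for $f_0\in\V_+(A)$ and $f_i\in t^{l_i}\V_+(A)$. Such a tuple lifts to a polynomial ring over $\Z$. This ring embeds in a $\Q$-algebra, where the residue in \eqref{explicit} is zero because all exponents are positive. In particular, $CC_n$ maps $(G^0)^{n+1}$ to $1+\Nil$.

\subsection{Infinitesimal elements}\label{inf}

Put $P_A=A[t_1^{\pm1},\ldots,t_n^{\pm1}]$. Define subfunctors of $G$ by
$$\hG(A)=1+\Nil(A)P_A,\qquad \tG=\uZ^n\times\hG.$$
Let $\Gamma(A)\subset\Aut^0(A)$ consist of the $\varphi$ with $\varphi(t_a)/t_a\in\hG(A)$ for all $a$. Such a $\varphi$ acts on $P_A$ and is the identity modulo a nilpotent ideal of $A$. Thus $\Gamma$ is a group functor, and it preserves $\hG$ and $\tG$. For $s\geq1$, let $\Gamma^s(A)$ be the subgroup of those $\varphi$ for which the operator $\varphi-1$ raises the order in $t_n$ by at least $s$. Equivalently, all $\varphi(t_a)/t_a-1$ have order at least $s$ in $t_n$.

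We call $\varphi_{a,l,x}$ with $x$ nilpotent an \emph{elementary} automorphism. Working modulo successive powers of a nilpotent ideal, one sees that elementary automorphisms generate $\Gamma(A)$, and that those with $l_n\geq s$ generate $\Gamma^s(A)$. Likewise, the elements $1-xt^l$ with $x$ nilpotent generate $\hG(A)$.

A morphism $\hG^j\to\mathbb A^1$ over $R$ is the same as a \emph{series}, that is, a possibly infinite $R$-linear combination of monomials in the coefficients $x_{i,l}$ of $g_i=f_i-1=\sum_l x_{i,l}t^l$. Give $x_{i,l}$ degree $1$ and \emph{weight} $l$. Since $\Gamma$ acts linearly on the $g_i$, it preserves the degree in each argument. A $\Gamma$-invariant series has weight zero. Indeed, apply $t_a\mapsto(1+x)t_a$ and note that $c(1+x)^w=c$ in $R[[x]]$, with $c\in R$ and an integer $w\neq0$, forces $c=0$.

\section{Polylinear maps in positive characteristic}\label{charp}

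In this section $K$ is an algebraic closure of $\Fp$, tensor products are over $K$, and $q,q_i,Q$ are powers of $p$. Put
$$P=P_K,\qquad P^{(q)}=K[t_1^{\pm q},\ldots,t_n^{\pm q}],\qquad \Omega^k=\Omega^k_{P/K},\qquad T=(K^*)^n.$$
Let $\Fr$ raise all coefficients of a Laurent polynomial, or of an automorphism, to the $p$-th power. Every element of $\hG(A)$ or $\Gamma(A)$ lies in the image of $\Fr$ over some ring $A'\supset A$.

For $0\neq l\in\Z^n$ let $\bar l=l/\gcd(l_1,\ldots,l_n)$ and $\beta_l=t^l\,d\log t^{\bar l}$. For $e\geq0$ let $B_e\subset\Omega^1$ be spanned by the $\beta_l$ with $l\notin p^e\Z^n$ (cf.\ \cite[Ch.~0, \S2.2]{Ill}). Thus $B_0=0$ and $B_1=dP$. Put $B_\infty=\bigcup B_e$.

For an $\Fp$-algebra $A$, the relative Cartier operator $C$ \cite[Theorem 7.2]{Katz} is an $A$-linear surjection from the closed forms in $\Omega^1_{P_A/A}$ onto $\Omega^1_{P_A/A}$. Its kernel is $dP_A$, it sends $t^{pl}d\log t_a$ to $t^l d\log t_a$, and by naturality $C\varphi=\Fr(\varphi)C$. Since $B_{e+1}=C^{-1}(B_e)$, also with coefficients in $A$, all $B_e$ are stable under $\Gamma$.

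We call $P^{(q)}$ and $B_e$ \emph{basic modules}. For all large $Q$, a basic module is a direct summand of the $P^{(Q)}$-module $P$ or $\Omega^1$. Indeed, its component of degree $l$, divided by $t^l$, depends only on $l$ modulo $Q$. We always take $Q\geq p$ with this property.

Let $\Gamma_q\subset\Gamma$ be the subgroup which fixes $t_1^q,\ldots,t_n^q$. For a tensor product $\FF=\bigotimes_{i=1}^j\FF_i$ of basic modules, let $\NN_q(\FF)\subset\FF$ be spanned by the elements
$$(\alpha\otimes1)(\varphi u-u),$$
where $u\in\FF$, $A$ is a $K$-algebra, $\varphi\in\Gamma_q(A)$, and $\alpha\colon A\to K$ is linear. Define $\NN_q^s(\FF)\subset\NN_q(\FF)$ in the same way, using $\Gamma_q\cap\Gamma^s$. A functional on $\FF$ is $\Gamma_q$-invariant if and only if it vanishes on $\NN_q(\FF)$.

The space $\FF$ is $\Z^n$-graded by the total degree. We call a functional \emph{homogeneous} if it vanishes on all graded components but one. The subspace $\NN_q(\FF)$ is graded, since $T$ normalizes $\Gamma_q$. Hence it is the common kernel of the homogeneous $\Gamma_q$-invariant functionals. As in \S\ref{inf}, a $\Gamma$-invariant functional is homogeneous of degree zero.

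For $Q\geq q$, both $\NN_q(\FF)$ and $\NN_q^s(\FF)$ are submodules of the finitely generated $(P^{(Q)})^{\otimes j}$-module $\FF$. The maximal ideals $\mathfrak m_\xi$ of this ring correspond to the points $\xi=(\xi_i)\in T^j$.

\begin{lemma}\label{cutoff}
Let $\xi\in T^j$, and let $I\subset\{1,\ldots,j\}$ be such that $\xi_i\neq\xi_{i'}$ for $i\in I$, $i'\notin I$. Write $\FF=\FF_I\otimes\FF_{I^c}$. Then, after localization at $\mathfrak m_\xi$,
$$\NN_q(\FF_I)\otimes\FF_{I^c}\subset\NN_q^s(\FF).$$
In particular, $\NN_q^s(\FF)=\NN_q(\FF)$ for every $s$.
\end{lemma}

\begin{proof}
Take a generator $(\alpha\otimes1)(\varphi u-u)\otimes u'$, where $\varphi(t_a)=t_a(1+g_a)$. Choose $h\in t_nK[t_1,\ldots,t_n]$ with $h(\xi_i)=1$ for $i\in I$ and $h(\xi_i)=0$ for $i\notin I$. For a power $N$ of $p$ put
$$H=h^{QN},\qquad \psi(t_a)=t_a(1+Hg_a).$$
If $N$ is large, then $\psi\in\Gamma_q\cap\Gamma^s$. On functions we have $\psi\equiv\varphi$ modulo $H-1$ and $\psi\equiv1$ modulo $H$. The same holds on $1$-forms, because $dH=0$, and hence on basic modules, because they are direct summands. Since $H-1=(h^Q-1)^N$, we obtain
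$$\psi(u\otimes u')-u\otimes u'\equiv(\varphi u-u)\otimes u'\pmod{A\otimes\mathfrak m_\xi^N\FF}.$$
Thus our generator lies in $\NN^s_q(\FF)+\mathfrak m_\xi^N\FF$ for all $N$, and Krull's intersection theorem applies. For the last assertion take $I=\{1,\ldots,j\}$.
\end{proof}

Suppose that a finitely generated $(P^{(Q)})^{\otimes j}$-module is supported on the diagonal $T\subset T^j$. Then it is killed by a power of the ideal of the diagonal. So, after enlarging $Q$, the $j$ actions of $P^{(Q)}$ on it coincide. This is how condition \eqref{local} below will arise.

\begin{lemma}\label{locallemma}
Let $k\geq0$, and let $\lambda$ be a homogeneous functional on $P\otimes\FF_1\otimes\ldots\otimes\FF_k$. Assume that either
\begin{enumerate}
\item[(a)] all $\FF_i$ equal $B_e$ with $e\geq1$, or
\item[(b)] $\FF_i=P^{(q_i)}$, and $\lambda(g,f_1,\ldots,f_k)=0$ whenever some $f_i=1$.
\end{enumerate}
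Suppose that for all $i$ and all $h\in P^{(Q)}$
\begin{equation}\label{local}
\lambda(hg,f_1,\ldots,f_k)=\lambda(g,f_1,\ldots,hf_i,\ldots,f_k),
\end{equation}
and that $\lambda$ is $\Gamma_q$-invariant for some $q>kQ+1$. If $\lambda\neq0$, then $k=n$, in case (b) all $q_i=1$, and for some $c\in P$ the functional $\lambda$ equals, respectively,
$$\Res(c\,g\,f_1\wedge\ldots\wedge f_n)\qquad\text{or}\qquad\Res(c\,g\,df_1\wedge\ldots\wedge df_n).$$
\end{lemma}

\begin{proof}
Since $\lambda$ is homogeneous, there is a unique polylinear map $E\colon\prod\FF_i\to\Omega^n$ with $\lambda(g,f)=\Res(gE(f))$. It is $P^{(Q)}$-linear in each argument. It commutes with $\Gamma_q$ by the invariance of the residue.

Fix $\xi\in T$ and put $y_a=t_a-t_a(\xi)$. Let $E_\xi(f)$ be the value at $\xi$ of $E(f)/(dy_1\wedge\ldots\wedge dy_n)$. If $\varphi\in\Gamma_q$ fixes $\xi$, then
\begin{equation}\label{jac}
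E_\xi(\varphi f)=\mathrm{Jac}_\varphi(\xi)\,E_\xi(f).
\end{equation}
The map $E_\xi$ factors through the spaces $\overline{\FF}_i=\FF_i/(y_1^Q,\ldots,y_n^Q)\FF_i$. These are spaces of closed forms or of functions with coefficients in $K[y]/(y_1^Q,\ldots,y_n^Q)$. We use the multidegree in $y$, counting $dy_a$ as $y_a$.

Apply \eqref{jac} to the group $\mu_q^n\subset\Gamma_q$ of substitutions $y_a\mapsto c_ay_a$, $c_a^q=1$. All multidegrees that occur lie in $[0,kQ]^n$, so they are determined by their classes modulo $q$. Therefore each $\overline{\FF}_i$ is graded, and $E_\xi$ vanishes on homogeneous tuples whose total multidegree is not $(1,\ldots,1)$.

For $J\subset\{1,\ldots,n\}$ put $y_J=\prod_{a\in J}y_a$. Write $[J]=dy_J$ in case (a) and $[J]=y_J$ in case (b). A closed form, or a function, of the same multidegree as $y_J$ is proportional to $[J]$. Hence only the values $E_\xi([J_1],\ldots,[J_k])$ matter, where the $J_i$ are nonempty and form a partition of $\{1,\ldots,n\}$. If $k=0$ or some $q_i>1$, there are no such tuples, and $\lambda=0$.

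Suppose that some $J_i$ contains distinct $a,b$. Delete $b$ from $J_i$, and apply \eqref{jac} to the resulting tuple and the substitution $y_a\mapsto y_a+\varepsilon y_ay_b$, where $\varepsilon^2=0$. The coefficient of $\varepsilon$ gives $E_\xi([J_1],\ldots,[J_k])=0$. So $E_\xi\neq0$ requires $k=n$, and then all $J_i$ are singletons.

In such a tuple replace $\{b\}$ by a second copy of $\{a\}$, and apply $y_a\mapsto y_a+\varepsilon y_b$. We see that interchanging $\{a\}$ and $\{b\}$ changes the sign of $E_\xi$. Thus at every $\xi$ the map $E$ is $c(\xi)$ times the wedge product, where $c\,dt_1\wedge\ldots\wedge dt_n$ is $E(dt_1,\ldots,dt_n)$ in case (a) and $E(t_1,\ldots,t_n)$ in case (b).
\end{proof}

\begin{propos}\label{twisted}
Let $1\leq j\leq2n+1$. Let $\lambda\neq0$ be a $\Gamma$-invariant functional on $\FF=P^{(q_1)}\otimes\ldots\otimes P^{(q_j)}$ which vanishes whenever some argument is $1$. Then $j=n+1$, all $q_i$ are equal, and $\lambda(\tau^{-q_1},t_1^{q_1},\ldots,t_n^{q_1})\neq0$.
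\end{propos}

\begin{proof}
The isomorphism $P^{(pq)}\to P^{(q)}$, $t^{pl}\mapsto t^l$, intertwines $\varphi$ and $\Fr(\varphi)$. So we may assume that some $q_i=1$.

Take $q>\max q_i$. We claim that $\NN_q(\FF_I)=\FF_I$ if $1\leq|I|\leq n$. Let, say, $I=\{1,\ldots,k\}$. Apply the automorphism $t_i\mapsto t_i+x_ig_i$, $i\leq k$, over $K[x_1,\ldots,x_k]/(x_1^q,\ldots,x_k^q)$ to $\bigotimes t_i^{q_i}$. The coefficient of $\prod x_i^{q_i}$ is $\bigotimes g_i^{q_i}$, which proves the claim.

A point $\xi\in T^j$ off the diagonal splits the indices into at least two classes of equal $\xi_i$. One of the classes has at most $n$ elements. By Lemma \ref{cutoff}, the module $\FF/\NN_q(\FF)$ is therefore supported on the diagonal. Now apply Lemma \ref{locallemma}(b), with a factor $P$ placed first. We get $j=n+1$, all $q_i=1$, and $\lambda=\Res(c\,g_0\,dg_1\wedge\ldots\wedge dg_n)$. Here $c$ is a nonzero constant, since $\lambda$ has degree zero. This functional is antisymmetric, so the order of the factors affects only the sign of $c$. Its value on $(\tau^{-1},t_1,\ldots,t_n)$ is $c$.
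\end{proof}

The next statement has no restriction on the number of arguments.

\begin{propos}\label{cartier}
For all $k\geq0$ and $e\geq0$ there exist $e'\geq e$ and $q$ with the following properties.
\begin{enumerate}
\item Let $\lambda$ be a homogeneous $\Gamma_q$-invariant functional on $P\otimes B_{e'}^{\otimes k}$. Its restriction to $P\otimes B_e^{\otimes k}$ is zero if $k\neq n$, and has the form $\Res(c\,g\,f_1\wedge\ldots\wedge f_n)$ with $c\in P$ if $k=n$.
\item $B_e^{\otimes(k+1)}\subset\NN_q(B_{e'}^{\otimes(k+1)})$.
\end{enumerate}
In particular, for $k\neq n$ every $\Gamma$-invariant functional on $P\otimes B_\infty^{\otimes k}$ is zero.
\end{propos}

\begin{proof}
Both properties persist when $e'$ and $q$ increase or $e$ decreases. We use induction on $k$.

Let us prove the first part. By the second part for smaller $k$, choose $e'$ and $q$ such that $B_e^{\otimes j}\subset\NN_q(B_{e'}^{\otimes j})$ for $1\leq j\leq k$. Put $\FF=P\otimes B_{e'}^{\otimes k}$. If $(\xi_0,\ldots,\xi_k)$ is off the diagonal, apply Lemma \ref{cutoff} to the nonempty set $I=\{i\mid\xi_i\neq\xi_0\}$. It shows that the image of $P\otimes B_e^{\otimes k}$ in $\FF/\NN_q(\FF)$ vanishes at this point. Hence \eqref{local} holds on $P\otimes B_e^{\otimes k}$ for some $Q$ independent of $\lambda$. Increase $q$ so that $q>kQ+1$, and apply Lemma \ref{locallemma}(a).

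For the second part we first show that, for $e\geq2$ and $e',q$ as in the first part,
\begin{equation}\label{first}
B_1\otimes B_e^{\otimes k}\subset\NN_q(B_{e'}^{\otimes(k+1)}).
\end{equation}
Let $\mu$ be a homogeneous $\Gamma_q$-invariant functional on $B_{e'}^{\otimes(k+1)}$, and apply the first part to $\mu(dg,f_1,\ldots,f_k)$. For $k\neq n$ we are done. For $k=n$ we get
$$\Res(c\,g\,f_1\wedge\ldots\wedge f_n)=\mu(dg,f_1,\ldots,f_n)=0\qquad\text{for }g\in P^{(p)},\ f_i\in B_2.$$
These forms $g\,f_1\wedge\ldots\wedge f_n$ span $\Omega^n$. Indeed, consider $t^l\bigwedge_a d\log t_a$. If $l\in p\Z^n$, take $f_a=t_a^p\,d\log t_a$. If $p\nmid l_a$, the form is proportional to $d(t^lt_a/\tau)\wedge\bigwedge_{b\neq a}dt_b$. Thus $c=0$, and \eqref{first} follows. By symmetry, $B_1$ may stand in any position in \eqref{first}.

Now put $j=k+1$ and use induction on $e$, the case $e=0$ being trivial. Suppose that $B_e^{\otimes j}\subset\NN_q(B_{e'}^{\otimes j})$. Consider the surjection
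$$C^{\otimes j}\colon B_{e'+1}^{\otimes j}\longrightarrow B_{e'}^{\otimes j}.$$
Every element of $\Gamma_q(A)$ equals $\Fr(\psi)$ for some $\psi\in\Gamma_{pq}(A')$, $A'\supset A$. Hence this map sends $\NN_{pq}(B_{e'+1}^{\otimes j})$ onto $\NN_q(B_{e'}^{\otimes j})$, and
$$B_{e+1}^{\otimes j}\subset\NN_{pq}(B_{e'+1}^{\otimes j})+\ker C^{\otimes j}.$$
The kernel is spanned by tensors with one factor in $B_1$. By \eqref{first}, applied with $e'+1$ in place of $e$, it lies in $\NN_{q'}(B_{e''}^{\otimes j})$ for large $q'$ and $e''$. This completes the induction.
\end{proof}

\section{Polyadditive forms over an arbitrary ring}\label{forms}

By a \emph{form} in $j\geq1$ arguments over $R$ we mean a series $\lambda(g_1,\ldots,g_j)$ which is homogeneous and additive in each argument. It can be evaluated on arbitrary $g_i\in P_A$. Invariance is a polynomial identity in the coefficients of the $g_i$, so it also holds for arbitrary $g_i$.

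Let $\lambda\neq0$ have degree $q_i$ in $g_i$. Additivity means that $q_i\geq1$ and
$$\lambda=\sum c(l_1,\ldots,l_j)\,x_{1,l_1}^{q_1}\cdots x_{j,l_j}^{q_j},\qquad \binom{q_i}{k}\lambda=0\quad\text{for }0<k<q_i.$$
For $q_i>1$ the greatest common divisor of these binomial coefficients is $p$ if $q_i$ is a power of a prime $p$, and is $1$ otherwise. So $\lambda$ is polylinear or is \emph{of type $p$} for some prime $p$. The latter means that $p\lambda=0$ and all $q_i$ are powers of $p$.

If $\lambda$ is of type $p$, each linear map $\rho\colon\{c\in R\mid pc=0\}\to\Fp$ gives a functional
$$\lambda_\rho\colon\bigotimes P^{(q_i)}\to K,\qquad\bigotimes t^{q_il_i}\mapsto\rho(c(l_1,\ldots,l_j)).$$
Expanding the action of $\varphi_{a,l,x}$ in powers of $x$, we see that $\lambda_\rho$ inherits invariance under $\Gamma$ or $\Gamma^s$. Some $\lambda_\rho$ is nonzero.

A polylinear form is an additive map $S\to R$, where $S=P_\Z^{\otimes j}$ is the ring of Laurent polynomials in $j$ groups of variables $z_i=(z_{i,1},\ldots,z_{i,n})$. Put $\partial_{i,a}=\partial/\partial z_{i,a}$. For $h\in P_\Z$ and $\varepsilon^2=0$, the automorphism $t_a\mapsto t_a+\varepsilon h$ acts on $S$ as $1+\varepsilon L_{h,a}$, where $L_{h,a}=\sum_ih(z_i)\partial_{i,a}$. For $H(t,z)=\sum_m h_m(t)c_m(z)$ and $F\in S$ we have
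\begin{equation}\label{lie}
\sum_mL_{h_m,a}(c_mF)=\sum_{i=1}^j\bigl[\partial_{i,a}(H(t,z)F(z))\bigr]_{t=z_i}.
\end{equation}
The $i$-th term on the right vanishes if $H\in\mathfrak d_i^2$, where $\mathfrak d_i=(t_1-z_{i,1},\ldots,t_n-z_{i,n})$.

\begin{propos}\label{additive}
Let $\lambda$ be a nonzero form in $j$ arguments over any ring $R$.
\begin{enumerate}
\item If $\lambda$ is $\Gamma$-invariant, then $j\geq n+1$.
\item Suppose that $\lambda$ is $\Gamma$-invariant, vanishes whenever some argument is constant, and $j\leq2n+1$. Then $j=n+1$ and $\lambda(\tau^{-1},t_1,\ldots,t_n)\neq0$.
\item If $\lambda$ is $\Gamma^s$-invariant for some $s$, then it has weight zero.
\end{enumerate}
\end{propos}

\begin{proof}
1. If $j\leq n$, then $\lambda(t_1+x_1g_1,\ldots,t_j+x_jg_j)=\lambda(t_1,\ldots,t_j)$ for nilpotent $x_i$. The coefficient of $\prod x_i^{q_i}$ gives $\lambda(g_1,\ldots,g_j)=0$.

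2. For forms of type $p$ this follows from Proposition \ref{twisted}. For polylinear forms, let $M$ be the quotient of $S$ by the subgroup generated by the following elements: the coefficients of $\varphi_{a,l,x}F-F$ as a series in $x$; the tensors with a factor $1$; and, if $j=n+1$, the tensor $\tau^{-1}\otimes t_1\otimes\ldots\otimes t_n$. We have to show that $M=0$. By Proposition \ref{twisted}, $\Hom(M,\Fp)=0$ for every $p$. So it suffices to show that $M$ is finitely generated.

Let $1\leq k\leq\min(n,j)$, let $z'=(z_{k+1},\ldots,z_j)$, and put $\mathfrak a=\prod_{i>k}\mathfrak d_i^2\subset\Z[t^{\pm1},z'^{\pm1}]$. By \eqref{lie}, for $H\in\mathfrak a$ the element
\begin{equation}\label{rel}
\sum_{i\leq k}H(z_i,z')\,\partial_{i,a}F
\end{equation}
is zero in $M$. We claim that for $1\leq m\leq k$ so is every element of the form
$$F_m=H_1(z_1,z')\cdots H_m(z_m,z')\,z_{m+1,m+1}\cdots z_{k,k},\qquad H_i\in\mathfrak a.$$
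Indeed, take $H=H_m$, $a=m$ and $F=F_{m-1}$ in \eqref{rel}. The term $i=m$ is $F_m$. The terms $i>m$ are zero. The terms $i<m$ have the form $F_{m-1}$, with $H_i$ replaced by $H_m\,\partial H_i/\partial t_m$, and vanish in $M$ by induction.

The elements $F_k$ span an ideal of $S$. This ideal has no zeros at the geometric points where $z_i\neq z_{i'}$ for all $i\leq k<i'$. Take the sum of these ideals over all $k$ and all orderings of the arguments. Since $j\leq2n+1$, the zeros of the sum lie on the diagonal. Hence some power $\mathfrak d^N$ of the ideal of the diagonal maps to zero in $M$. The components of $S$ of nonzero total degree also map to zero, by \S\ref{inf}. The degree zero part of $S/\mathfrak d^N$ is a finitely generated group, and therefore so is $M$.

3. The conditions of invariance under $\varphi_{a,l,x}$, expanded in powers of $x$, are homogeneous for the weight. So we may assume that $\lambda$ has a single weight $w\neq0$. If $\lambda$ is of type $p$, then $\lambda_\rho$ vanishes on $\NN_q^s=\NN_q$ for all $q$, by Lemma \ref{cutoff}. Thus $\lambda_\rho$ is $\Gamma$-invariant, which contradicts $w\neq0$.

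Let $\lambda$ be polylinear. Then $\lambda\circ L_{t^l,a}=0$ for $l_n>s$. In \eqref{lie} take
$$H=t^l\prod_i(t_n-z_{i,n})^2=\sum_{m\geq0}t^lt_n^m\,c_m(z).$$
The right-hand side of \eqref{lie} vanishes, and $c_0$ is invertible. By descending induction on $l_n$ we get $\lambda\circ L_{t^l,a}=0$ for all $l$. For $t^l=t_a$ this says that $w_a\lambda=0$. Hence a nonzero multiple of $\lambda$ is of type $p$ for some $p$, and we are in the previous case.
\end{proof}

\section{Functorial properties of symbols}\label{functorial}

The next two lemmas are essentially known, see \cite[\S\S5, 6]{GO15} and \cite[\S\S4, 5]{Lev1}. We include proofs to make clear that they hold over any ring.

\begin{lemma}\label{dense}
A morphism $(G^0)^j\to\mathbb A^1$ over $R$ which vanishes on $\hG^j$ is zero.
\end{lemma}

\begin{proof}
Fixing all variables but one and changing the base ring, we reduce to a function on one of $\Gm$, $\V_+$, $\V_-$ which vanishes on the points lying in $\hG$. A Laurent polynomial with zero Taylor expansion at $1$ is zero, which settles the case of $\Gm$. The functor $\V_+$ is a union of affine spaces $\Spec R[x_l\mid l\in\Sigma]$, where $\Sigma$ runs over the possible supports. A polynomial is determined by its values at the finitely supported points with nilpotent coordinates, which settles this case.

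The functor $\V_-$ is a union of the schemes $\Spec R[x_l\mid l\in\Sigma]/I_N$, where $I_N$ is generated by the coefficients of $(\sum x_lt^l)^N$. These are homogeneous of degree $N$. For fixed $\Sigma$, our function is a compatible system of classes $F_N$. If $N>d$, the degree $d$ part of $F_N$ is an ordinary polynomial, and it vanishes as before. By compatibility, the degree $d$ part of $F_N$ vanishes for every $N$.
\end{proof}

\begin{lemma}\label{constants}
Every bimultiplicative morphism $\Gm\times\hG\to\Gm$ is trivial.
\end{lemma}

\begin{proof}
An element $f\in\hG(A)$ gives a character $c\mapsto c^m$ with $m\in\uZ(A)$. Modulo $\Nil(A)$ we have $f=1$, so $m=0$.
\end{proof}

Let $\Phi\colon\hG^j\to\Gm$ be a nontrivial polymultiplicative morphism, $j\geq1$. Split the term of lowest total degree of the series $\Phi-1$ into parts homogeneous in each argument. The nonzero parts are forms, since $(1+g)(1+g')=1+g+g'$ up to higher degree. We call them the \emph{leading forms} of $\Phi$. They inherit invariance under $\Gamma$ or $\Gamma^s$.

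We call $\Phi$ \emph{reduced} if it equals $1$ whenever some argument is constant. Then its leading forms vanish whenever some argument is constant. By Lemma \ref{constants}, $\Phi$ is reduced if $j\geq2$ and $\Phi$ extends polymultiplicatively to $(G^0)^j$.

\begin{propos}\label{vanish}
Let $\Phi\colon\hG^j\to\Gm$ be a reduced $\Gamma$-invariant polymultiplicative morphism over $R$, where $j\geq n+2$. If $j\leq2n+1$ or $\Hom_\Z(\Q,R)=0$, then $\Phi=1$.
\end{propos}

\begin{proof}
For $j\leq2n+1$, apply part 2 of Proposition \ref{additive} to a leading form.

Next, let $j=k+1\geq n+2$ be arbitrary, and let $R$ be an $\Fp$-algebra. Suppose that a nontrivial $\Phi$ exists, and choose it so that the lowest degree in $\Phi-1$ is minimal. For $g\in P_A$ and $\varepsilon^2=0$ write
$$\Phi(1+\varepsilon g,f_1,\ldots,f_k)=1+\varepsilon\Delta(g,f_1,\ldots,f_k).$$
Then $\Delta$ is $A$-linear in $g$, is a homomorphism in each $f_i$, and vanishes if some $f_i$ is constant. We claim that there is a unique polylinear $\lambda$, with values in $R$ on the basis elements $t^{l_0}\otimes\beta_{l_1}\otimes\ldots\otimes\beta_{l_k}$, such that
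\begin{equation}\label{dlog}
\Delta(g,f_1,\ldots,f_k)=\lambda(g,d\log f_1,\ldots,d\log f_k).
\end{equation}
For a primitive vector $l$ we have $d\log(1-xt^l)=-\sum_{m\geq1}x^m\beta_{ml}$. So there is a unique $\lambda$ for which \eqref{dlog} holds when all $f_i=1-x_it^{l_i}$ with primitive $l_i$. Over a ring $A'\supset A$ in which $Z^m-x=\prod_\nu(Z-\zeta_\nu)$, we have $1-xt^{ml}=\prod_\nu(1-\zeta_\nu t^l)$, and the $\zeta_\nu$ are nilpotent. Thus, after an extension of rings, every element of $\hG(A)$ is a product of a constant and of factors $1-xt^l$ with primitive $l$. This proves \eqref{dlog}.

By uniqueness, $\lambda$ is $\Gamma$-invariant. Compose it with linear maps $R\to\Fp$ and apply Proposition \ref{cartier}. Since $k\neq n$, we get $\lambda=0$. Hence $\Phi(f+\varepsilon t^l,\ldots)=\Phi(f,\ldots)$, and the same holds in every argument. So all partial derivatives of the series $\Phi$ vanish, and
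$$\Phi(f_0,\ldots,f_k)=\Phi'(\Fr f_0,\ldots,\Fr f_k)$$
for a series $\Phi'$. The map $\Fr$ respects products and the action of $\Gamma$, and is surjective up to an extension of rings. Therefore $\Phi'$ is again polymultiplicative, reduced and $\Gamma$-invariant. This contradicts minimality.

Finally, we pass to a general $R$. The conditions on $\Phi$ are polynomial equations with integer coefficients in the coefficients of $\Phi-1$. So there is a universal $\Phi$, over a ring $\mathcal H$ generated by these coefficients. The solution $\Phi=1$ gives a decomposition $\mathcal H=\Z\oplus\mathcal H^+$, where $\mathcal H^+$ is the ideal generated by the coefficients. By the previous case, the universal $\Phi$ is trivial over $\mathcal H/p\mathcal H$. Thus $\mathcal H^+=p\mathcal H^+$ for every $p$. The image of $\mathcal H^+$ under any homomorphism $\mathcal H\to R$ is therefore divisible, and it is zero if $\Hom_\Z(\Q,R)=0$.
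\end{proof}

\begin{propos}\label{connected}
Let $R$ be any ring and $\Psi\colon(G^0)^{n+1}\to\Gm$ a $\Gamma$-invariant polymultiplicative morphism over $R$. Then $\Psi=CC_n^m$ for a unique $m\in\EE(R)$.
\end{propos}

\begin{proof}
Suppose that Laurent polynomials $f_1,\ldots,f_n\in G^0(A)$ do not involve $t_a$. For $f\in\hG(A)$, the substitution $1-t_a\mapsto(1-t_a)f$, which fixes the other variables, belongs to $\Gamma(A)$. Applying it to $\Psi(1-t_a,f_1,\ldots,f_n)$, we get $\Psi(f,f_1,\ldots,f_n)=1$. It follows that the character
$$\chi(f)=\Psi(f,1-t_1,\ldots,1-t_n)$$
of $\hG$ is invariant under $1-t_a\mapsto(1-t_a)u$ whenever $u\in\hG(A)$ does not involve $t_a$.

For $0\leq a\leq n$ and $X\in\Nil(A)[t_{a+1}^{\pm1},\ldots,t_n^{\pm1}]$ put
$$\chi_a(1-X)=\chi\bigl(1-X/(t_1\cdots t_a)\bigr).$$
We show by induction that $\chi_a$ is multiplicative. We have $\chi_0=\chi$ and $\chi_a(1-X)=\chi_{a-1}(1-X/t_a)$. Let $X,Y$ be as above, and let $1-Z=(1-X)(1-Y)$. The substitution $1-t_a\mapsto(1-t_a)/(1-Y)$ preserves $\chi$ and fixes $t_1,\ldots,t_{a-1}$, so it preserves $\chi_{a-1}$. It sends
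$$t_a\mapsto\frac{t_a-Y}{1-Y},\qquad 1-X/t_a\mapsto\frac{1-Z/t_a}{1-Y/t_a}.$$
Hence $\chi_a(1-X)=\chi_a(1-Z)/\chi_a(1-Y)$, as required. In particular, $\chi_n\in\EE(R)$.

Formula \eqref{explicit}, applied over $\Z[x]/(x^N)\subset\Q[x]/(x^N)$, gives
$$CC_n(1-x\tau^{-1},1-t_1,\ldots,1-t_n)=(1-x)^{(-1)^n}.$$
So the only possible exponent is $m=(-1)^n\chi_n$. Put $\Psi'=\Psi/CC_n^m$ and consider
$$\Psi'(1-x\tau^{-1},1-x_1t_1,\ldots,1-x_nt_n)\in R[x_1,\ldots,x_n][[x]].$$
This element has weight zero, so it is a power series in $xx_1\cdots x_n$. It equals $1$ at $x_1=\ldots=x_n=1$, so it equals $1$. If $\Psi'$ were nontrivial on $\hG^{n+1}$, its leading forms would therefore vanish at $(\tau^{-1},t_1,\ldots,t_n)$. Since $\Psi'$ is reduced, this contradicts part 2 of Proposition \ref{additive}. By Lemma \ref{dense}, $\Psi'=1$.
\end{proof}

\section{Proof of the main result}\label{proofs}

\subsection{Standard symbols}

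Let $\Phi\colon\tG^r\to\Gm$ be polymultiplicative. For $I\subset\{1,\ldots,r\}$ and $l=(l_i)_{i\notin I}$, its \emph{component} $\Phi_{I,l}\colon\hG^I\to\Gm$ is obtained by putting $f_i=t^{l_i}$ for $i\notin I$. The components determine $\Phi$. We say that $\Phi$ has \emph{order at most $j$} if all components with $|I|>j$ are trivial.

\begin{lemma}\label{top}
If $\Phi$ has order at most $j$ and is invariant under $\Gamma$ or $\Gamma^s$, then so is each component $\Phi_{I,l}$ with $|I|=j$.
\end{lemma}

\begin{proof}
We have $\varphi(t^{l_i})\in t^{l_i}\hG(A)$. Expand the invariance identity by polymultiplicativity. Every factor other than $\Phi_{I,l}\circ\varphi$ has more than $j$ arguments in $\hG$, and so equals $1$.
\end{proof}

\begin{lemma}\label{criterion}
A symbol is invariant if its restriction to $\tG^r$ is invariant under $\Gamma$ and $U$.
\end{lemma}

\begin{proof}
Fix the valuations of the $f_i$. Then $\Phi(\varphi f)-\Phi(f)$ is a function on $\Aut^0\times(G^0)^r=(G^0)^{n+r}$ which vanishes on $\hG^{n+r}$. Apply Lemma \ref{dense}. A fixed element of $U$ is treated in the same way.
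\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, except for the implication $1\Rightarrow2$]
Formula \eqref{standard} defines a symbol, since $\delta_i$ is polylinear in the vectors $l_{i'}$, $i'\neq i$. On $\tG$ the map $\pi$ takes values in $1+\Nil$. So, by \eqref{split}, the restriction of a standard symbol to $\tG^r$ is always given by \eqref{simple}. This expression is invariant under $\Gamma$ and $U$. By Lemma \ref{criterion}, the symbol is invariant. Moreover, \eqref{simple} has order at most $n+1$, its value on monomials is $\omega$, and its components with $|I|=n+1$ are $CC_n^{m_I(l)}$. Thus the symbol determines the data.

Now assume condition 2, and let $\Phi$ be an invariant symbol. Suppose that $\Phi$ has a nontrivial component with $|I|\geq n+2$, and take one with $|I|$ maximal. It is reduced, and it is $\Gamma$-invariant by Lemma \ref{top}. This contradicts Proposition \ref{vanish}. Hence $\Phi$ has order at most $n+1$.

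For $|I|=n+1$, the component $\Phi_{I,l}$ extends to $(G^0)^{I}$, where it is $\Gamma$-invariant by Lemmas \ref{top} and \ref{dense}. By Proposition \ref{connected},
$$\Phi_{I,l}=CC_n^{m_I(l)},\qquad m_I(l)\in\EE(R).$$
By the uniqueness of the exponent, $m_I$ is polylinear and $U$-invariant.

On $\tG^r$ divide $\Phi$ by $\prod_I\CCb(f_{i_0},\ldots,f_{i_n})^{m_I(l)}$. The quotient is $\Gamma$-invariant and has order at most $n$. By Lemma \ref{top} and part 1 of Proposition \ref{additive}, applied to leading forms, all its components with $I\neq\varnothing$ are trivial. So \eqref{simple} holds on $\tG^r$ with the $U$-invariant map $\omega(l)=\Phi(t^{l_1},\ldots,t^{l_r})$.

Put a constant $c\in1+\Nil(A)$ in the $i$-th argument and monomials in the others. Then \eqref{simple} equals $c^{\delta_i(l)}$. On the other hand, this function of $c$ extends to a character of $\Gm$ over $R$. Hence \eqref{integral} holds. The standard symbol with the data $\omega,m_I$ agrees with $\Phi$ on $\tG^r$, and so everywhere by Lemma \ref{dense}.
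\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $r=n+1$ there is a single set $I$, and $m_I$ is an element $m\in\EE(R)$. Condition \eqref{integral} says that $m\in\uZ(R)$. So \eqref{simple} holds, and the sign $(\CCb/CC_n)^m$ can be absorbed into $\omega$.
\end{proof}

\begin{remark}
For larger $r$, exponents outside $\uZ(R)$ do occur. For $n=1$, $r=3$ and any $m\in\EE(R)$, put $m_{\{1,2\}}=ml_3$, $m_{\{2,3\}}=ml_1$, $m_{\{1,3\}}=-ml_2$. Then all $\delta_i$ vanish.
\end{remark}

\subsection{Non-standard symbols}

Standard symbols have order at most $n+1$. So the following statement completes the proof of Theorem \ref{thm2}.

\begin{propos}
If $\Hom_\Z(\Q,R)\neq0$ and $r\geq2n+2$, then there is an invariant symbol in $r$ arguments over $R$ which has a nontrivial component with $|I|=2n+2$.
\end{propos}

\begin{proof}
It suffices to treat $r=2n+2$. Indeed, the last coordinate $v_n$ of the valuation is invariant, so we may raise the symbol to the power $\prod_{i>2n+2}v_n(f_i)$.

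First let $A$ be a $\Q$-algebra. For $w=(g,l)\in\LL(A)\oplus A^n$ put $dw=dg+\sum_al_a\,d\log t_a$. We let $\varphi\in\Gamma(A)$ and $u\in U$ act linearly by
$$\varphi w=\Bigl(\varphi g+\sum_al_a\log\frac{\varphi(t_a)}{t_a},\ l\Bigr),\qquad uw=(ug,ul).$$
These actions commute with $d$. Given $w_i=(g_i,l_i)$, $0\leq i\leq n$, define $D_i$ as in \eqref{split}, and put $y=\sum D_ig_i$. Then $y$ is linear in each $w_i$. Since $\sum D_il_i=0$, we have $dy=\sum D_i\,dw_i$, and $y$ is equivariant for $\Gamma$ and $U$.

For fixed supports of the $g_i$ and $k\geq0$, the residue $\Res(y^k\,dw_1\wedge\ldots\wedge dw_n)$ is a polynomial over $\Q$ in the coordinates of the $w_i$. For $k=0$ it equals $D_0$. We claim that it is always divisible by $D_0$. As $D_0$ is irreducible, it suffices to check that for $k\geq1$ it vanishes at every complex point where $D_0=0$. If all $D_i$ vanish at this point, then $y=0$. Otherwise $D_i\neq0$ for some $i\geq1$, and we may replace $dw_i$ by $dy/D_i$ in the wedge product. Then the form is exact, and the claim follows. Thus we have polynomials
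$$M_k=\frac{\Res(y^k\,dw_1\wedge\ldots\wedge dw_n)}{D_0},\qquad\Theta=M_2-M_1^2.$$
The polynomial $\Theta$ is homogeneous of degree $2$ in each $w_i$. It has the following properties, which we check with the $l_i$ as indeterminates, so that $D_0$ is not a zero divisor.
\begin{enumerate}
\item[(i)] It is invariant under $\Gamma$ and $U$, by the invariance of the residue.
\item[(ii)] It does not change when a constant is added to some $g_i$. Indeed, if $y$ becomes $y+b$, then $M_1$ becomes $M_1+b$ and $M_2$ becomes $M_2+2bM_1+b^2$.
\item[(iii)] It vanishes if all $g_i$ involve only monomials $t^l$ with $l>0$.
\item[(iv)] If all $l_i=0$, it equals $-\Res(g_0\,dg_1\wedge\ldots\wedge dg_n)^2$. Indeed, $D_0$ has degree $n$ in the $l_i$. The numerator of $M_2$ has only terms of degree at least $2n$. The part of degree $n$ in the numerator of $M_1$ is $D_0\Res(g_0\,dg_1\wedge\ldots\wedge dg_n)$.
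\end{enumerate}
Let $\Lambda$ be the polylinear function of $2n+2$ arguments obtained by polarizing $\Theta$ in each $w_i$. It also has properties (i)--(iii).

Now let $A$ be any $R$-algebra. For $f\in G(A)$ put $w(f)=(\log(f^\circ t^{-v(f)}),v(f))$, computed over $A\otimes\Q$. Then $w$ is a homomorphism. On $\tG$ it commutes with $\Gamma$ and $U$ up to constants. By (iii), the element $\Lambda(w(f_1),\ldots,w(f_r))$ vanishes in all residue fields of $A\otimes\Q$, so it is nilpotent.

Take an additive map $c\colon\Q\to R$, and put $\gamma=c(1)$. Extend it to the $A$-linear map $c\colon A\otimes\Q\to A$. Since $\Q\otimes_\Z\Q=\Q$, we have $c(x)c(x')=c(\gamma xx')$. For nilpotent $x\in A\otimes\Q$ put $\eta(x)=\sum_{k\geq1}\gamma^{k-1}x^k/k!$. Then
$$\eta(x+x')=\eta(x)+\eta(x')+\gamma\,\eta(x)\eta(x').$$
So $x\mapsto1+c(\eta(x))$ is a homomorphism $\Nil(A\otimes\Q)\to A^*$, and
$$\Phi(f_1,\ldots,f_r)=1+c\bigl(\eta(\Lambda(w(f_1),\ldots,w(f_r)))\bigr)$$
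is a symbol over $R$. It is invariant by (i), (ii) and Lemma \ref{criterion}.

By (iv), there are $g_1,\ldots,g_r\in P_\Z$ for which the rational number $\kappa=\Lambda((g_1,0),\ldots,(g_r,0))$ is nonzero. Choose $c$ with $c(\kappa)\neq0$. For $\varepsilon_i^2=0$ we get
$$\Phi(1+\varepsilon_1g_1,\ldots,1+\varepsilon_rg_r)=1+c(\kappa)\,\varepsilon_1\cdots\varepsilon_r\neq1,$$
as required.
\end{proof}

\section{Weaker invariance assumptions}\label{weak}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{criterion}, it suffices to prove invariance of the symbol $\Phi$ on $\tG^r$. There (b) implies (a). Indeed, any tuple in $\tG(A)^r$ comes from a tuple $f$ over a ring $A_0=R[z_1,\ldots,z_k]/(z_1,\ldots,z_k)^N$, which embeds in $A_0\otimes\Q$. The polynomial $\Phi(\varphi_{a,l,x}f)-\Phi(f)\in A_0[x]$ vanishes at all integers, so it is zero. The same embedding handles invariance under $U$. Thus $\Phi$ is $\Gamma^s$-invariant on $\tG^r$.

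Call a polymultiplicative morphism $\Psi\colon\tG^r\to\Gm$ \emph{almost invariant} if it is $\Gamma^{s'}$-invariant for some $s'$. Lemma \ref{top} and part 3 of Proposition \ref{additive} give the following statement over any base ring.
\begin{quote}
$(*)$ If $\Psi\neq1$ is almost invariant, then for some nontrivial component the term of lowest degree in $\Psi_{I,l}-1$ has weight zero.
\end{quote}

For $c\in(A^*)^n$ define an automorphism $\sigma_c$ of $\tG$ by $\sigma_c(t^lf(t))=t^lf(ct)$, $f\in\hG$. On $\tG$ we have $\sigma_c\varphi_{a,l,x}\sigma_c^{-1}=\varphi_{a,l,c^lx}$. So $\Psi=(\Phi\circ\sigma_c)/\Phi$ is almost invariant over $R[c_1^{\pm1},\ldots,c_n^{\pm1}]$. A component of $\Psi$ is nontrivial only if the corresponding component of $\Phi$ has terms of nonzero weight. Let $\sum_{w\neq0}F_w$ be those of the lowest degree, with $F_w$ of weight $w$. Then the lowest term of $\Psi_{I,l}-1$ is $\sum_{w\neq0}(c^w-1)F_w$. By $(*)$, we get $\Psi=1$. Hence $\Phi$ is invariant under all $\sigma_c$.

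Next let $\varphi=\varphi_{a,l,x}$ with $l\neq0$, over $R[x]/(x^N)$. The operators $\varphi^{\pm1}$ lower the order in $t_n$ by a bounded amount, so $\varphi\Gamma^{s'}\varphi^{-1}\subset\Gamma^s$ for large $s'$. Hence $\Psi=(\Phi\circ\varphi)/\Phi$ is almost invariant. It equals $1$ at $x=0$. By the invariance of $\Phi$ under $\sigma_c$, the coefficient of $x^m$ in each component of $\Psi$ has weight $-ml$. By $(*)$, again $\Psi=1$.

It remains to treat $l=0$, that is, the substitutions $t_a\mapsto ct_a$. We know that $\Phi$ is invariant under $t_a\mapsto t_a+x$ and $t_a\mapsto t_a/(1+yt_a)$ for nilpotent $x,y$, since these are products of elementary automorphisms with $l\neq0$. For $b=1+xy$, the identity
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}=\begin{pmatrix}1&0\\y/b&1\end{pmatrix}\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}\begin{pmatrix}1&x/b\\0&1\end{pmatrix}$$
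shows that $\Phi$ is invariant under $t_a\mapsto b^2t_a$. For a fixed $f\in\tG(A)^r$, the value of $\Phi$ after the substitution $t_a\mapsto ct_a$ is an element of $A[c^{\pm1}]$. The homomorphism $A[c^{\pm1}]\to A[[x,y]]$, $c\mapsto(1+xy)^2$, is injective. So this value is the constant $\Phi(f)$. Thus $\Phi$ is invariant under all elementary automorphisms, and hence under $\Gamma$.
\end{proof}

\begin{remark}
The assumption on $R$ in case (b) cannot be dropped. Over $\Fp$, the symbol $CC_n(\Fr f_0,f_1,\ldots,f_n)$ is invariant under all continuous automorphisms defined over $\Z$. It sends $(c,t_1,\ldots,t_n)$ to $c^p$ and $(t_1,c,t_2,\ldots,t_n)$ to $c^{-1}$. By Theorem \ref{thm1}, it is not invariant.
\end{remark}

\end{document}
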